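\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\prt}{\partial}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title{Soliton edge of a dispersive shock wave for nonintegrable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the soliton edge of the dispersive shock wave formed by a negative
pulse in the generalized Korteweg-de Vries equation $u_t+V(u)u_x+u_{xxx}=0$.
Its motion has so far been calculated from a conjectured soliton counterpart of
the conservation of waves. We derive instead an exact balance law from the full
Whitham equations and show that the adiabatic invariant of the leading soliton
cannot decrease. For a localized pulse only two regimes are then possible.
Either the edge follows an explicit law with $t^{1/3}$ asymptotics, or it leaves
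the pulse in finite time and moves on with positive velocity. The conjectured
law can hold only if $V$ is at most quadratic. For weak shocks with an expanding
middle family of characteristics we determine which regime occurs. If
$V'''(0)>0$, the explicit law is exact. If $V'''(0)<0$, a purely negative pulse
emits solitons, which is impossible for the Korteweg-de Vries equation.
\end{abstract}

\maketitle

\section{Introduction}

When dissipation is negligible, a breaking nonlinear wave turns into an
expanding zone of oscillations, a dispersive shock wave (DSW). Gurevich and
Pitaevskii \cite{gp} described this zone by Whitham's modulation equations
\cite{whitham}. For the Korteweg-de Vries (KdV) equation these have three
Riemann invariants. One of them stays constant if the pulse breaks at its
boundary with a medium at rest, and such `quasi-simple' shocks are known in
detail \cite{gkm,ikp}.

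For nonintegrable equations Riemann invariants are generally absent. El
\cite{el} proposed to find the edges of a DSW generated by a step from the
linear dispersion law $\omega(k)$ and its continuation
$\tom(\tk)=-i\omega(i\tk)$, where $\tk$ is the inverse half-width of a soliton.
Kamchatnov \cite{k19} extended this method to pulses of general shape. He
conjectured that the equation
\begin{equation}\label{conj}
\prt_t\tk+\prt_x\tom=0
\end{equation}
holds at the soliton edge of a quasi-simple DSW. For a negative pulse $u_0(x)$
obeying the generalized KdV equation
\begin{equation}\label{gkdv}
u_t+V(u)u_x+u_{xxx}=0,
\end{equation}
it gives the velocity of the soliton edge $x_R$ in terms of the background $b$
just ahead of it,
\begin{equation}\label{Klaw}
\tk^2=-\tfrac23V(b),\qquad dx_R/dt=\tfrac13V(b).
\end{equation}
For a localized pulse this leads at large time to
\begin{equation}\label{third}
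x_R\simeq-(3\mathcal{A}/2)^{2/3}t^{1/3}
\end{equation}
with $\mathcal{A}=\int\sqrt{-V(u_0)}\,dx$. The same approach underlies later
work on DSWs and on soliton motion along smooth waves \cite{k20,maiden,ks}.

The exact equation for a single soliton on a smooth background is also known.
It is the soliton limit of the conservation of wave action
\cite{gke,bmr,gs}; see Ref.~\cite{bmr} for Eq.~(\ref{gkdv}). Congy
{\it et al.} \cite{congy} showed for the Serre equations that the resulting
adiabatic invariant agrees with El's only to second order in amplitude, and they
used it to estimate the leading soliton generated by a step. This does not
settle the motion of the edge, because the leading soliton of a DSW interacts
with the waves behind it. As noted in Ref.~\cite{k20}, an edge is in general an
envelope of soliton paths, and the invariant changes along it.

The aim of this paper is to determine the motion of the soliton edge with this
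interaction taken into account. We obtain the law that replaces
Eq.~(\ref{Klaw}), show that Eq.~(\ref{Klaw}) fails for every analytic $V$ that
is not of Gardner type, and find when the new law is exact. We also find a class
of nonlinearities for which the $t^{1/3}$ behavior itself is lost.

As in Ref.~\cite{k19}, we work within the Whitham theory. The existence of a
modulation solution of Gurevich-Pitaevskii type is assumed. The properties
required of it are listed as (a) and (b) in Sec.~\ref{sec2} and (c) in
Sec.~\ref{sec4}, and our statements hold for every solution that has them.

In Sec.~\ref{sec2} we derive the balance law at the soliton edge. The law of
motion and its comparison with Eq.~(\ref{Klaw}) are given in Sec.~\ref{sec3}. In
Sec.~\ref{sec4} we study the interaction of waves inside a weak DSW and decide
between the two possible regimes. Section~\ref{sec5} concludes the paper. The
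estimates that make Sec.~\ref{sec4} uniform across the DSW are proved in the
Appendix.

\section{Balance law at the soliton edge}\label{sec2}

\subsection{Generalized KdV equation}

Let $V$ be analytic, with $V(0)=0$ and $V'>0$, and define $F$ by $F''=V$,
$F(0)=F'(0)=0$. A periodic wave of velocity $c$ satisfies
\begin{equation}\label{Q}
u_x^2=2Q(u),\quad Q=A+Bu+\tfrac12cu^2-F(u).
\end{equation}
The function $Q$ has zeros $a_3<a_2<a_1$, and $u$ oscillates in $[a_2,a_1]$.
The derivatives of the action $W=\oint\sqrt{2Q}\,du$ are the wavelength $W_A=L$
and the integrals $W_B=\oint u\,dx$ and $W_c=\frac12\oint u^2dx$.

On this wave the fluxes of $u$ and $u^2/2$ equal $cu+B$ and $cu^2/2-A$. We label
the crests by $n$, where $dn=(dx-c\,dt)/L$, and put $D=\prt_t+c\prt_x$.
Conservation of waves, mass and momentum then takes Whitham's form
\cite{whitham}
\begin{equation}\label{W}
DW_A=c_n,\quad DW_B=-B_n,\quad DW_c=A_n .
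\end{equation}

Let $b$ be the minimum point of $Q$ between $a_3$ and $a_2$, and put
\begin{equation}
\sigma=Q''(b)=c-V(b),\quad \Pi=-Q(b)>0 .
\end{equation}
With $w=u-b$ we have
\begin{equation}\label{h}
\begin{split}
&2Q=-2\Pi+w^2[\sigma-h(w)],\\
&h(w)=2\int_0^1(1-\tau)[V(b+\tau w)-V(b)]\,d\tau .
\end{split}
\end{equation}
At $\Pi=0$ the wave is a soliton on the background $b$, with $\tk^2=\sigma$. We
introduce $M=\oint w\,dx$ and $P=\frac12\oint w^2dx$, which are continuous up to
$\Pi=0$. Then
\begin{gather*}
W_B=bL+M,\quad W_c=\tfrac12b^2L+bM+P,\\
dB=-\sigma\,db-b\,dc,\quad dA=-d\Pi+b\sigma\,db+\tfrac12b^2dc ,
\end{gather*}
and Eqs.~(\ref{W}) become, without approximation,
\begin{gather}
DL=c_n,\qquad L\,Db+DM=\sigma b_n,\label{W12}\\
DP+M\,Db=-\Pi_n .\label{W3}
\end{gather}
Thus $\Pi$ acts as a pressure between neighboring crests.

We take an initial pulse that is negative for $0<x<\ell$ and zero elsewhere,
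with minimum $u_m$. It is continuous, it is of class $C^1$ for $x>0$, and
$u_0(x)/x\to-\infty$ as $x\to+0$, so that it breaks at $x=t=0$. Ahead of the DSW
it is given by the Hopf solution
\begin{equation}\label{hopf}
u=u_0(y),\quad x=y+v(y)t,\quad v=V(u_0(y)),
\end{equation}
with $1+tv'(y)>0$. We consider modulation solutions with the following
properties, which are those of the quasi-simple KdV solutions \cite{gkm,ikp}.

(a) The solution is of class $C^1$ in $x_L<x<x_R$. The variables $b,\sigma,\Pi$
are continuous up to the edges and vanish at the breaking point. At $x_L$ we
have $a_1=a_2=0$. On the $C^1$ curve $x_R(t)$ we have $\Pi=0$ and $\sigma>0$,
and $b$ equals the solution (\ref{hopf}).

(b) $Db$ is bounded near $x_R$ on compact intervals of $t>0$.

Since $1/L=0$ at $x_R$, the label $n$ is constant there, and we set it to zero.
The crests $n=\mathrm{const}<0$ converge to the edge as $n\to0$, so
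$dx_R/dt=c$. Let us integrate Eq.~(\ref{W3}) over $-\nu<n<0$, $t_1<t<t_2$,
divide by $\nu$ and let $\nu\to0$. The functions $P$, $M$ and $b$ converge
uniformly to their edge values, and by (b) $Db$ converges weakly. Hence along
the edge
\begin{equation}\label{bal}
[P]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!M\,db
=\lim_{\nu\to0}\frac1\nu\int_{t_1}^{t_2}\!\Pi(-\nu,t)\,dt\geq0 .
\end{equation}
The crests behind the leading soliton can push it but cannot pull it.

\subsection{Adiabatic invariant}

If the right-hand side of Eq.~(\ref{bal}) vanishes, we obtain $dP+M\,db=0$,
the known equation for an isolated soliton \cite{bmr}. At $\Pi=0$,
Eq.~(\ref{h}) gives $\prt_cW=P$ and $\prt_bW=-\sigma M$ in the variables
$(b,c)$. Therefore $\prt_bP=-M-\sigma\prt_cM$, and the equation becomes
\begin{equation}\label{ode}
\frac{d\sigma}{db}=-\frac23V'(b)+Z,\quad
Z=\frac{\sigma M_\sigma}{P_\sigma}-\frac{V'(b)}3 .
\end{equation}
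Equation (\ref{conj}) leads to the same equation without $Z$.

To calculate $Z$, we invert the increasing function $z=h(w)$ and write
\[
M=2\int_0^\sigma\frac{w_z\,dz}{\sqrt{\sigma-z}},\qquad
P=\int_0^\sigma\frac{ww_z\,dz}{\sqrt{\sigma-z}} .
\]
It follows that $M/\sigma^{1/2}$ and $P/\sigma^{3/2}$ are analytic at
$\sigma=0$. Differentiating the integrals and putting $h_1=h'(0)=V'(b)/3$, we
find
\begin{equation}\label{Zex}
ZP_\sigma=\int_0^\sigma\frac{d}{dz}\Big(\frac{N}{h'}\Big)
\frac{dz}{\sqrt{\sigma-z}},\quad N=2h-wh'-h_1w .
\end{equation}
The Taylor coefficients of $h$ are $2V^{(i)}(b)/(i+2)!$, and comparison of
series gives
\begin{equation}\label{N}
\begin{split}
&N'(w)=-2w^2\int_0^1K(\tau)V'''(b+\tau w)\,d\tau,\\
&K(\tau)=\tfrac16\tau(1-\tau)^2(1+2\tau).
\end{split}
\end{equation}
So $Z\equiv0$ for the Gardner nonlinearity $V'''\equiv0$. For small amplitude
$a\simeq\sigma/h_1$ we have $P_\sigma\simeq2\sqrt\sigma/h_1^2$, and to leading
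order
\begin{equation}\label{Zas}
Z\simeq-a^2\!\int_0^1\!\!\int_0^1
\frac{z^2K(\tau)}{\sqrt{1-z}}\,V'''(b+a\tau z)\,d\tau\,dz .
\end{equation}
In particular, $Z=-\frac6{25}V'''\sigma^2/V'^2+O(\sigma^3)$.

The integral curves of Eq.~(\ref{ode}) cross the line $\sigma=0$ transversally.
We label each curve by the value $I(b,\sigma)$ of $b$ at the crossing. Thus $I$
is the background level at which the soliton would vanish, and $I_\sigma>0$.
We denote the curve $I=0$ by $\sigma=\sigma_0(b)$. We suppose that the edge
solitons, and this curve for $u_m\leq b\leq0$, lie in the domain covered by the
integral curves in which the stability condition $P_\sigma>0$ holds. This is
automatic at small amplitude.

In this domain $dI$ is a positive multiple of $dP+M\,db$, and $I=0$ at the
breaking point. Equation (\ref{bal}) therefore gives our first result.

{\it Along the soliton edge the invariant $I$ is nonnegative and never
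decreases. In particular, $\sigma\geq\sigma_0(b)$.}

\subsection{Generalized NLS equation}

The balance law extends to the nonlinear Schr\"odinger (NLS) equation
$i\psi_t+\frac12\psi_{xx}-f(|\psi|^2)\psi=0$. For a travelling wave with density
$\rho$ and flow velocity $u$ one has
\[
\tfrac12(\sqrt\rho\,)_x^2=Q(\rho)=C_1-\frac{j^2}{2\rho}-C_2\rho+\int_0^\rho f\,d\rho .
\]
Here $j=\rho(u-c)$, $C_1$ and $C_2$ are the mass flux, the momentum flux and the
Bernoulli constant in the frame of the wave. Let $\rho_b$ be the local minimum
point of $Q$, $\Pi=-Q(\rho_b)$ and $u_b=c+j/\rho_b$. Then $j$, $C_2$ and
$C_1+\Pi$ equal their dispersionless values at $(\rho_b,u_b)$. We average the
conservation laws for $\rho$, $u$ and $\rho u$, and subtract from the last one
the first two multiplied by $u_b$ and $\rho_b$. With $DL=c_n$ this gives
\[
DP+M_1Du_b+M_2D\rho_b=\Pi_n ,
\]
where $M_1$, $M_2$ and $P$ are the integrals of $\rho-\rho_b$, $u-u_b$ and their
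product over a period. For a pulse moving to the right the soliton edge is the
left one. If $Du_b$ and $D\rho_b$ are bounded, we thus obtain again
$dP+M_1du_b+M_2d\rho_b\geq0$ along it. The rest of the paper deals with
Eq.~(\ref{gkdv}).

\section{Motion of the soliton edge}\label{sec3}

\subsection{Law of motion}

We use the label $y$ of the Hopf characteristic as a parameter along the edge.
Equation (\ref{hopf}) and $dx_R/dt=V(b)+\sigma$ give
\begin{equation}\label{ty}
\sigma\,dt/dy=1+tv'(y).
\end{equation}
Since $\sigma\geq\sigma_0$, we have $\sigma_0\,dt/dy\leq1+tv'$. This inequality
has the integrating factor $\mu(u_0(y))$, where
\begin{equation}\label{mu}
\mu(u)=(-V)^{3/2}\exp\Big\{-\int_0^u\Big(\frac{V'}{\sigma_0}
+\frac{3V'}{2V}\Big)du\Big\}.
\end{equation}
The edge therefore reaches the characteristic $y$ no later than at $t=t_0(y)$,
where
\begin{equation}\label{law}
\begin{split}
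&t_0(y)=\frac1{\mu(u_0(y))}\int_0^y\frac{\mu(u_0(y'))}{\sigma_0(u_0(y'))}\,dy',\\
&x_0(y)=y+V(u_0(y))\,t_0(y).
\end{split}
\end{equation}
As long as $I=0$, equality holds, and Eqs.~(\ref{law}) are the law of motion in
parametric form. These statements apply equally to monotonic pulses,
$\ell=\infty$.

Let now $\ell<\infty$. If $I=0$ for all time, then $t_0\to\infty$ as $y\to\ell$,
with $t_0\simeq\frac32\mathcal{A}(-V)^{-3/2}$. This gives Eq.~(\ref{third}) with
the constant
\begin{equation}\label{A}
\mathcal{A}=\frac23\int_0^\ell\frac{\mu(u_0(y))}{\sigma_0(u_0(y))}\,dy .
\end{equation}

Suppose instead that $I=I_*>0$ at some moment. Then $I\geq I_*$ afterwards.
Since $I(b,0)=b\leq0$ on the background, $\sigma$ stays above a positive
constant. By Eq.~(\ref{ty}) the edge reaches $y=\ell$ in finite time, after
which $b=0$ and $dx_R/dt=\sigma$. We arrive at the following alternative.

{\it For a localized pulse, either the edge obeys Eqs.~(\ref{law}) for all time
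and has the asymptotics (\ref{third}) with the constant (\ref{A}), or it leaves
the pulse in finite time and then moves with a velocity bounded below by a
positive constant.}

For weak pulses Eqs.~(\ref{ode}), (\ref{Zas}) and (\ref{mu}) give, in the first
regime,
\begin{gather}
\frac{dx_R}{dt}=\frac13V(b)-\frac8{225}V'''(0)\,b^3+O(b^4),\label{vel}\\
\mathcal{A}=\int_0^\ell\!\sqrt{-V(u_0)}
\Big[1-\frac{7V'''(0)}{75V'(0)}u_0^2+O(u_0^3)\Big]dy .\label{Aexp}
\end{gather}
The first terms are the results of Ref.~\cite{k19}.

\subsection{Comparison with the conjectured law}

If $V'''\equiv0$, then $\sigma_0=-2V/3$ and $\mu=(-V)^{3/2}$, and
Eqs.~(\ref{law}) reduce to the formulas of Ref.~\cite{k19}.

Conversely, suppose that Eq.~(\ref{Klaw}) holds for all time for one localized
pulse. The velocity of the edge is then never positive, so the first regime
occurs and $\sigma_0=-2V/3$ on $[u_m,0]$. Hence $Z$ vanishes on this curve. If
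$V'''\not\equiv0$, we can write $V'''=Cu^j+O(u^{j+1})$ with $C\neq0$ and
$j\geq0$. On the curve $a=-2b+O(b^2)$, so Eqs.~(\ref{Zex})--(\ref{Zas}) give
\[
Z=-4Cb^{j+2}\!\int_0^1\!\!\int_0^1
\frac{z^2K(\tau)(1-2\tau z)^j}{\sqrt{1-z}}\,d\tau dz+O(b^{j+3}).
\]
For even $j$ the integral is positive. For odd $j$ we use
$(1-2\tau z)^j\geq(1-2\tau)^j$ and
$K(\tau)-K(1-\tau)=\frac16\tau(1-\tau)(1-2\tau)$, which yields
\[
\int_0^1\!K(1-2\tau)^jd\tau=\frac1{12}\int_0^1\!\tau(1-\tau)(1-2\tau)^{j+1}d\tau>0 .
\]
In both cases $Z\not\equiv0$, a contradiction.

{\it The law (\ref{Klaw}) can hold for a localized pulse only if $V$ is a
polynomial of degree at most two.} No interaction with the interior of the DSW
can restore it.

\section{Interaction of waves inside the shock}\label{sec4}

It remains to find which regime occurs. We rescale $u$ so that $V'(0)=6$. We
call the DSW weak if its zeros $a_i$ stay in $(-\varepsilon,\varepsilon)$, where
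$\varepsilon$ is a sufficiently small number depending only on $V$. The
conclusions below are exact for all such shocks.

\subsection{Extension of the invariant into the shock}

We identify a variation of $q=(A,B,c)$ with the polynomial
$\xi=\delta A+\delta B\,u+\frac12\delta c\,u^2$, and introduce the symmetric
forms
\begin{equation}\label{forms}
\begin{split}
&J(\xi,\xi)=2\,\delta A\,\delta c-\delta B^2=2\xi\xi''-\xi'^2,\\
&W''(\xi,\eta)=-\oint\xi\eta\,(2Q)^{-3/2}du,\\
&W'''(\xi,\eta,\zeta)=3\oint\xi\eta\zeta\,(2Q)^{-5/2}du .
\end{split}
\end{equation}
The contour encircles $[a_2,a_1]$ in the complex plane. Equations (\ref{W}) read
$W''(Dq,\cdot)=J(q_n,\cdot)$. Their eigenvectors and characteristic velocities
are given by
\begin{equation}
W''(\xi_i,\cdot)=\lambda_iJ(\xi_i,\cdot),\qquad v_i=c-L/\lambda_i .
\end{equation}

For the KdV equation, with Riemann invariants $r_1<r_2<r_3$, we have
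$a_i=r_1+r_2+r_3-2r_i$, $\lambda_i=\frac12\prt L/\prt r_i$, and
\begin{equation}\label{xi}
\xi_i=\frac{\prt Q}{\prt r_i}=(u-a_i)^2-d_i,\quad d_i=(a_i-a_j)(a_i-a_l).
\end{equation}
Here and below $(i,j,l)$ is a permutation of $(1,2,3)$. With
$J_i=J(\xi_i,\xi_i)=-4d_i$,
\begin{equation}\label{signs}
\lambda_3<0<\lambda_1<\lambda_2,\qquad J_1,J_3<0<J_2 .
\end{equation}
In particular, $v_1<v_2<c<v_3$. The Appendix shows that these inequalities
persist for all weak waves. We orient the $\xi_i$ by continuity from the KdV
case and regard them as vector fields in the space of parameters.

The integral curve of $\xi_1$ through any weak wave ends on the harmonic
boundary $a_1=a_2$. Let $R$ be the value of $a_1=a_2$ at this end, and let
$R_i=\xi_iR$ be its derivatives along the fields. By construction $R_1=0$. We
prove in the Appendix that $R$ is continuous up to both boundaries, and that
\begin{equation}\label{Rbc}
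\begin{split}
&R=I\quad\text{at }\Pi=0,\\
&R_2=0,\quad R_3>0\quad\text{at }a_1=a_2 .
\end{split}
\end{equation}
For the KdV equation $R=r_3$. In general $R_2\neq0$ away from the boundary, and
we need its sign.

As usual for hyperbolic systems \cite{john}, the interaction is described by
the commutators $[\xi_i,\xi_j]=\sum_kc_{ij}^k\xi_k$. We put
\[
T=W'''(\xi_1,\xi_2,\xi_3).
\]
Differentiation of $W''(\xi_j,\xi_l)=J(\xi_j,\xi_l)=0$ along $\xi_i$ gives
$J(\nabla_{\xi_i}\xi_j,\xi_l)=T/(\lambda_j-\lambda_l)$. Consequently
\begin{equation}\label{cc}
\begin{split}
c_{12}^3&=\frac{T(\lambda_1-\lambda_2)}{J_3(\lambda_2-\lambda_3)(\lambda_1-\lambda_3)},\\
c_{13}^2&=\frac{T(\lambda_1-\lambda_3)}{J_2(\lambda_3-\lambda_2)(\lambda_1-\lambda_2)} .
\end{split}
\end{equation}
By Eq.~(\ref{signs}) both have the sign of $T$. Since $R_1=0$, along a curve of
$\xi_1$ we have the linear system
\[
\xi_1R_2=c_{12}^2R_2+c_{12}^3R_3,\quad \xi_1R_3=c_{13}^2R_2+c_{13}^3R_3 .
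\]
Suppose that $T$ has a constant sign, and integrate backwards from the harmonic
boundary. For the unknowns $-R_2\operatorname{sgn}T$ and $R_3$ the off-diagonal
coefficients are then positive. With the data (\ref{Rbc}) both unknowns are
positive away from the boundary, so
\begin{equation}\label{R2}
\operatorname{sgn}R_2=-\operatorname{sgn}T .
\end{equation}

\subsection{Sign of the interaction coefficient}

The Whitham equations of the Gardner equation have Riemann invariants
\cite{don,gardner}. Hence $c_{12}^3=0$ and $T=0$ whenever $Q$ is a polynomial of
degree at most four.

We calculate the first variation of $T$ when the cubic
$Q=-\prod(u-a_l)$ is perturbed by $\delta Q=-\gamma u^5$, with
$\gamma=V'''(0)/120$. Any quartic polynomial may be added to $\delta Q$ without
changing the result.

The polynomials (\ref{xi}) satisfy
\begin{gather*}
\xi_i+\xi_j=2(u-a_i)(u-a_j),\quad \xi_i^2-\xi_j^2=4(a_i-a_j)Q,\\
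2Q\xi_l'-Q'\xi_l=-\xi_i\xi_j,\qquad \textstyle\sum_l\xi_l/d_l=-2 .
\end{gather*}
On the cnoidal wave we put $s_l=\xi_l/u_x$. By the second identity,
$Y=a_l-s_l^2/2$ does not depend on $l$. The other identities become
\begin{equation}\label{s}
\begin{split}
&\prt_xs_l=-s_is_j,\qquad u=Y+\tfrac12\textstyle\sum_l\prt_xs_l,\\
&1/u_x=-\textstyle\sum_ls_l/(2d_l).
\end{split}
\end{equation}
The formula for $u$ follows from $(s_l+s_i)(s_l+s_j)=-2(u-a_l)$.

Since $Y_x^2=8Q(Y)$, we have $Y(x)=u(2x+\mathrm{const})$ with a complex
constant. A polynomial $g(u)$ of this elliptic function has no residues, so
$\oint g(Y)dx=\oint g(u)dx$. Moreover,
\begin{equation}\label{orth}
\oint g(Y)s_is_j\,dx=\oint g(Y)s_l^2s_is_j\,dx=0,
\end{equation}
because both integrands are polynomials in $s_l$ times $\prt_xs_l$.

Let $\Phi=\delta Q/(2Q)$. Modulo quartics divided by $Q$, it equals
$\gamma u^2/2$, or equivalently $-\gamma u_{xx}/6$. Equations (\ref{s}) give
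$\prt_x^3s_l=(12Y+\mathrm{const})s_is_j$. We can therefore take
\begin{equation}
\Phi=g(Y)-\gamma\sum_l(Y-\alpha_l)s_is_j ,
\end{equation}
where $g$ is a polynomial. The constants $\alpha_l$ are free, since
$s_is_j=\xi_i\xi_j/(2Q)$.

We choose them so that the eigenvectors do not change at first order, that is,
$\delta W''(\xi_i,\xi_j)=3\oint\Phi s_is_j\,dx=0$. Note that
$s_i^2s_j^2=4d_lp_l(Y)$, where $p_l(u)=(u-a_i)(u-a_j)/d_l$ are the Lagrange
interpolation polynomials. By Eq.~(\ref{orth}) the choice is
\[
\alpha_l=\oint up_l\,dx\Big/\oint p_l\,dx .
\]
Then Eqs.~(\ref{forms}), (\ref{s}) and (\ref{orth}) give
\begin{equation}\label{dT}
\begin{split}
\delta T&=-15\oint\Phi\,\frac{s_1s_2s_3}{u_x}\,dx\\
&=-15\sum_l\frac1{d_l}\oint\Phi\,(Y-\alpha_l)s_is_j\,dx=60\gamma S,\\
S&=\sum_l\oint p_l(u)(u-\alpha_l)^2dx .
\end{split}
\end{equation}

On $[a_2,a_1]$ we have $0\leq p_1\leq1$, $p_2\geq0$, $p_3\leq0$ and
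$p_2+p_3=1-p_1$. The constant $\alpha_3$ minimizes $\oint|p_3|(u-\alpha)^2dx$.
Replacing it by $\alpha_2$ can therefore only decrease $S$, and
\begin{equation}\label{S}
S\geq\oint\big[p_1(u-\alpha_1)^2+(1-p_1)(u-\alpha_2)^2\big]dx>0 .
\end{equation}
In the Appendix we show that this first variation dominates the remainder
uniformly from the harmonic to the soliton limit. Thus {\it if $V'''(0)\neq0$,
then $T$ has the sign of $V'''(0)$ for all weak waves.}

\subsection{Positive $V'''(0)$: exact law of motion}

We expand the gradient of the solution as $q_x=\sum\beta_i\xi_i$ and require one
more property.

(c) The middle family is expanding: $\beta_2>0$ inside the DSW.

For the KdV equation this is the familiar growth of $r_2$ from one edge to the
other. No condition is imposed on $\beta_1$ or $\beta_3$.

Along a fast characteristic, $dx/dt=v_3$, we have
\begin{equation}\label{dR}
\frac{dR}{dt}=(v_3-v_2)\beta_2R_2,\qquad \frac{dn}{dt}=-\frac1{\lambda_3}>0 .
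\end{equation}
Traced backwards from an interior point, such a characteristic moves away from
the soliton edge $n=0$. It ends at the harmonic edge or at the breaking point,
and there $R=0$. By Eq.~(\ref{R2}), inside the DSW the sign of $R$ is therefore
opposite to that of $V'''(0)$.

If $V'''(0)>0$, then $R<0$ inside, and by continuity $I\leq0$ on the soliton
edge. In Sec.~\ref{sec2} we found $I\geq0$. Hence $I=0$.

{\it For $V'''(0)>0$ the soliton edge of a weak DSW obeys Eqs.~(\ref{law})
exactly, whatever the shape of the pulse.}

The argument uses only the part of the DSW ahead of one fast characteristic. A
secondary breaking behind that characteristic does not affect the result.

\subsection{Negative $V'''(0)$: emission of solitons}

Let $V'''(0)<0$, let the pulse be localized, and let the solution exist for all
time. Suppose that the first regime occurs, so that $I=0$ and $b\to0$ on the
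edge, and $x_R\to-\infty$.

Follow a fast characteristic $\Gamma$ forwards from an interior point. On it $R$
increases, so $R\geq R_*>0$. Since $R=0$ on both edges, $\Gamma$ stays inside
the DSW forever.

On $\Gamma$ the label $n$ increases and remains negative. For any $\eta>0$, the
rate $-1/\lambda_3$ has a positive lower bound on the compact set of weak waves
with $\Pi\geq\eta$. Hence $\Pi<\eta$ on $\Gamma$ outside a set of times of
finite measure. For small $\eta$, the continuity of $R$ gives
$I(b,\sigma)\geq R_*/2$ at these times.

The balance of momentum between $\Gamma$ and the edge reads
\[
\frac{d}{dt}\int_\Gamma^{x_R}\frac{W_c}L\,dx
=A|_{x_R}-A|_\Gamma-(v_3-c)\frac{W_c}L\Big|_\Gamma .
\]
By Eq.~(\ref{h}),
\[
A=Q(0)=-\Pi+\tfrac12b^2[\sigma-h(-b)],
\]
so $A|_{x_R}\to0$. Since $W_c\geq0$ and $v_3>c$, the upper limit of the time
average of $A|_\Gamma$ is nonpositive.

On the other hand, up to terms $O(b^2+I^2)$ we have
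\[
\sigma-h(-b)=2(2I-b),\qquad c=2b+4I .
\]
For $I>0$ and $b\leq I$ one has $2I-b\geq\max(I,|b|)$. Thus for weak waves
$\sigma-h(-b)\geq I$, and $A|_\Gamma\geq R_*b^2/4-\eta$ outside a set of finite
measure. As $\eta$ is arbitrary, the time average of $b^2$ on $\Gamma$ tends to
zero.

The time average of $c$ on $\Gamma$ then has a positive lower limit. Since
$v_3>c$, the characteristic $\Gamma$ goes to $x=+\infty$. This contradicts
$x_R\to-\infty$, so the second regime must occur.

{\it For $V'''(0)<0$ the soliton edge of a weak DSW leaves a localized negative
pulse in finite time, and it carries solitons of finite amplitude into the
undisturbed medium ahead. The asymptotics (\ref{third}) does not hold for any
$\mathcal{A}$.}

The KdV equation has no such effect, since a nonpositive initial pulse produces
no discrete spectrum. As an example, take $V=(1+u)^p-1$, a power nonlinearity on
a nonzero background. The law (\ref{law}) is exact for $0<p<1$ and for $p>2$,
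whereas solitons are emitted for $1<p<2$.

\section{Conclusion}\label{sec5}

We have obtained the motion of the soliton edge from the full Whitham equations,
without the conjecture (\ref{conj}). The results are as follows.

(i) The balance law (\ref{bal}) implies that the adiabatic invariant of the
leading soliton never decreases. The time $t_0(y)$ in Eqs.~(\ref{law}) bounds
the arrival time of the edge from above.

(ii) For a localized pulse the edge either follows Eqs.~(\ref{law}) forever or
escapes with positive velocity.

(iii) The law (\ref{Klaw}) can hold for such a pulse only for the Gardner
equation, which includes the KdV equation. In the first regime its leading
corrections are given by Eqs.~(\ref{vel}) and (\ref{Aexp}). They are of relative
order $u_m^2$, so the earlier formulas remain a good approximation there for
weak pulses.

(iv) For weak shocks with property (c), the sign of $V'''(0)$ selects the
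regime. A positive sign gives the exact law, and a negative sign gives emission
of solitons.

Statements (i)--(iii) do not require small amplitude. We have not proved the
existence of the modulation solution or calculated the amplitude of the emitted
solitons. The selection of the regime for strong pulses and for the generalized
NLS equation also remains open.

\appendix
\section{Uniform estimates for weak waves}

Let $a=a_1-a_3$, $m=(a_1-a_2)/a$ and $\Lambda=1+|\ln(1-m)|$. The symbol $\asymp$
means that a ratio lies between two positive constants. After the substitution
$u\to a_3+au$ we have, up to a positive factor,
\begin{equation}
Q=-u(u-1+m)(u-1)[1+\varphi(u)] .
\end{equation}
Here $1+\varphi$ is the normalized divided difference $F[a_1,a_2,a_3,u]$. In the
disc $|u|<3$,
\begin{equation}\label{phi}
\varphi=\varphi_1u+\gamma a^2u^2+O(\varepsilon a^2),\quad \varphi_1=O(a).
\end{equation}
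We let $\varphi$ range over a small fixed ball of bounded complex analytic
functions. If a quantity is analytic in $\varphi$ and bounded uniformly in $m$,
Cauchy's estimates make its Taylor expansion in $\varphi$ uniform in $m$.

Let $\bA=J^{-1}W''$, and let $\Delta$ be the discriminant of its characteristic
polynomial. For a basis $e_i$ of unit determinant we put
\[
\widehat T=\sum_\pi\operatorname{sgn}\pi\,W'''(e_{\pi1},\bA e_{\pi2},\bA^2e_{\pi3}),
\]
the sum running over permutations. This expression is alternating in the $e_i$
and hence independent of the basis. Using the eigenvectors we get
\begin{equation}\label{That}
\widehat T=T\prod_{i<j}(\lambda_j-\lambda_i)\Big/\det(\xi_1,\xi_2,\xi_3).
\end{equation}
It does not change when a constant is added to $\bA$. We claim that, uniformly
in $\varphi$,
\begin{equation}\label{bounds}
\begin{split}
&\Delta=O\big(m^2(1-m)^{-6}\big),\quad \det\bA=O\big(\Lambda(1-m)^{-2}\big),\\
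&\widehat T=O\big(m^2\Lambda(1-m)^{-4}\big).
\end{split}
\end{equation}

Near $m=0$ the contour can be kept fixed, so all three quantities are analytic
in the coefficients of $Q$. As one coordinate we use the critical value $E$ of
$Q$ at its critical point $u_*$ between $a_2$ and $a_1$; $|E|\asymp m^2$. It
suffices to show that $\Delta=\widehat T=0$ at $E=0$.

There the integrals reduce to residues at $u_*$. For $e=(u-u_*)^2$, both
$W''(e,\xi)$ and $J(e,\xi)$ are proportional to $\xi(u_*)$. Thus $e$ is a
$J$-null eigenvector, its eigenvalue is double, and $\Delta=0$. The eigenvalue
$\lambda_3$ remains simple, and $J(e,\xi_3)=0$ gives $\xi_3(u_*)=0$. Subtract
the double eigenvalue from $\bA$ and use a Jordan basis. The only remaining term
of $\widehat T$ is proportional to $W'''(e,e,\xi_3)$. Its integrand is regular
at $u_*$, so it vanishes.

Near $m=1$ we have $|\Pi|\asymp(1-m)^2$. Each integral
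$\oint w^r(2Q)^{-s}du$ has the form $f_1+f_2\ln\Pi$. Here $f_1$ is meromorphic
at $\Pi=0$, and $f_2$, which is proportional to the integral around the
colliding zeros, is analytic. The scaling $w\sim\Pi^{1/2}$ gives
\[
f_1=O(\Pi^{\min(0,\kappa)}),\quad f_2=O(\Pi^{\max(0,\kappa)}),\quad
\kappa=\frac{r+1}2-s .
\]
In the basis $\Pi^{1/4}$, $w$, $\Pi^{-1/4}w^2/2$ the form $J$ has constant
entries. The entries of $\bA$ are $O(\Pi^{-1/2})+O(1)\ln\Pi$, and those of
$W'''$ are $O(\Pi^{-5/4})+O(\Pi^{-1/4})\ln\Pi$. The coefficient of $\ln^j\Pi$ is
therefore $O(\Pi^{-3+j/2})$ in $\Delta$, $O(\Pi^{-3/2+j/2})$ in $\det\bA$, and
$O(\Pi^{-11/4+j/2})$ in $\widehat T$. These coefficients contain only integer
powers of $\Pi$. Rounding the exponents up proves Eq.~(\ref{bounds}).

For the KdV equation,
\[
\lambda_1\asymp\Lambda,\quad \lambda_2\asymp-\lambda_3\asymp\frac1{1-m},\quad
\lambda_2-\lambda_1\asymp\frac m{1-m},
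\]
so the first two bounds in Eq.~(\ref{bounds}) are attained. For small real
$\varphi$ the eigenvalues thus remain real, distinct and nonzero, which proves
Eq.~(\ref{signs}). Near $m=1$ the matrix $\Pi^{1/2}\bA$ is uniformly close to
its KdV value. Hence $|\lambda_{2,3}|\asymp|\Pi|^{-1/2}$ and
$\lambda_1=O(\Lambda)$, also for complex $\varphi$.

Next, $\widehat T$ vanishes for linear $\varphi$. By Eqs.~(\ref{phi}) and
(\ref{bounds}), it equals its first variation in the direction $\gamma a^2u^2$
up to an error $O(\varepsilon a^2m^2\Lambda(1-m)^{-4})$. In our units
Eq.~(\ref{S}) gives
\[
S\geq\mathrm{const}\cdot m^2\Lambda .
\]
Indeed, for $m\to0$ the oscillation has amplitude $m$. For $m\to1$ we have
$\alpha_2-a_2\to2/5$, while $u$ stays near $a_2$ over a length $L-O(1)$. Since
$|\det(\xi_1,\xi_2,\xi_3)|\asymp m(1-m)$, Eqs.~(\ref{dT}) and (\ref{That}) show
that the first variation is at least
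$\mathrm{const}\cdot|\gamma|a^2m^2\Lambda(1-m)^{-4}$ in modulus. For small
$\varepsilon$ it exceeds the error, so $\operatorname{sgn}T=\operatorname{sgn}\gamma$.

It remains to construct $R$. We normalize the $\xi_i$ as monic polynomials. At
$E=0$ the discriminant has a simple zero. Thus $\xi_1$ and $\xi_2$ are analytic
in $a_1-a_2\propto\sqrt E$, they are exchanged by $a_1\leftrightarrow a_2$, and
they equal $e$ at $E=0$. Since $\xi_iE=\xi_i(u_*)$ is $O(m)$ for $i=1,2$ and
$O(m^2)$ for $i=3$, all three fields are analytic in the coordinates $a_i$ up to
$a_1=a_2$.

Near $m=1$, Eqs.~(\ref{W12}) and (\ref{W3}) give along $\xi_1$
\[
dL=\lambda_1dc,\qquad dP+M\,db=-\lambda_1d\Pi .
\]
Here $|L_\Pi|\asymp1/|\Pi|$, while $L_b$, $L_c$, $P_\Pi$ and $\lambda_1$ are
$O(\Lambda)$. The quantities $M$, $P_b$ and $P_c$ differ from their soliton
values by $O(\Pi\Lambda)$. Therefore $d\Pi/db=O(\Pi\Lambda)$, and
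Eq.~(\ref{ode}) holds up to $O(\Pi\Lambda^2)$.

We now apply Cauchy's estimate and return to the original units. For the KdV
equation $\xi_1(a_1,a_2,a_3)=(-1,1,1)$, and $\delta=a_2-a_3$ is constant along
$\xi_1$. Hence for all $m$
\begin{equation}\label{flow}
\begin{split}
&\xi_1(a_1,a_2,a_3)=(-1,1,1)+O(a),\\
&\xi_1\delta=O(\delta\Lambda),\qquad \xi_1I=O\big((1-m)^2\Lambda^2\big).
\end{split}
\end{equation}
Since $\Lambda=O(|\ln\delta|)$, the quantity $|\ln\delta|$ changes along the
curve only by a bounded factor. The curve thus stays among the weak waves,
avoids $\delta=0$, and meets $a_1=a_2$ transversally. So $R$ is smooth for
$\delta>0$.

If $\delta\to0$ at the initial point, it tends to zero along the whole curve.
The change of $I$ along the curve then tends to zero, because $\xi_1I$ is
bounded by a constant times $\min\{1,\delta/(a_1-a_2)\}$. At the end point
$R-I=O(\delta)$. Hence $R-I\to0$ uniformly as $\delta\to0$.

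Finally, at $a_1=a_2$ the field $\xi_1+\xi_2$ is tangent to the boundary by
symmetry. It corresponds to the polynomial $2e$, which does not move the double
zero $u_*=R$. Together with $R_1=0$ this gives $R_2=0$. The derivative
$R_3=\xi_3u_*$ is close to its KdV value $1$. This proves Eq.~(\ref{Rbc}).

\end{document}
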